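\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Heisenberg-scaling sensing of an unknown rotation\\ in a superintegrable system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superintegrable four-well Bose--Hubbard model was recently shown to sense
rotation with an error scaling as $N^{-3/2}$, where $N$ is the number of atoms.
We prove that the same static Hamiltonian, at the same interrogation time, gives
$N^{-2}$ when two wells are loaded equally and the atoms are counted. Maximum
likelihood attains the quantum Cram\'er--Rao bound asymptotically, over a whole
period of the signal apart from three points. The number of runs needed has a
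sharp threshold, $\ln N/[2(1-\ln 2)]$. Below it no estimator improves on the
shot-noise exponent, and above it the error distribution is the optimal
Gaussian. A non-adaptive variant keeps the $N^{-2}$ scaling when $N$ counts every
atom used. All results hold for the full interacting dynamics.
\end{abstract}

\noindent\textbf{Keywords:} superintegrability, quantum sensing, twin-Fock states,
Heisenberg scaling

\section{Introduction}

The worth of a quantum sensor is set by the error with which it finds a quantity
that is not known beforehand. Here that quantity is the angular velocity of a
frame holding interacting bosons. We work with the superintegrable four-well
system proposed as a rotation sensor by Ymai \emph{et al.}~\cite{Ymai}. Their
protocol places $N$ atoms in one well and reads a population imbalance after a
time $\tau\propto N$. Its $N^{-3/2}$ sensitivity is therefore of the shot-noise
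form $1/(\tau\sqrt N)$. We reach the Heisenberg form $1/(\tau N)$ with no pulses,
no feedback and no fine prior estimate of the rotation.

Our input is a twin-Fock state, whose Heisenberg scaling was recognised by Holland
and Burnett~\cite{HB} and which has been realised with atoms~\cite{Lucke}. In a
two-port interferometer, particle counting extracts all of its quantum Fisher
information~\cite{Hofmann}. Cooper, Hallwood and Dunningham~\cite{Cooper} used this
input in a pulsed three-site gyroscope, and Dengis \emph{et al.}~\cite{Dengis}
recently proposed a gyroscope based on vortex NOON states. The sensitivities of
these gyroscopes are Cram\'er--Rao bounds, which describe the estimation of a
signal that is already nearly known. How many runs are needed before such a bound
is attained is an old question~\cite{Braunstein}. It has been studied numerically
for several probes~\cite{Rubio}, including twin-Fock states~\cite{Pooser,Hradil},
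but we know of no sharp answer for the latter. Protocols for a completely unknown
phase combine NOON states or multiple passes with several reference
phases~\cite{Higgins}, or twin-Fock states with feedback~\cite{Xiang}. The new
content of this work is that a single fixed setting suffices, together with the
exact threshold for the number of runs.

The mechanism relies on having three output wells. Two independent populations
are recorded in each run. One combination of them locates the signal to shot-noise
accuracy. The other reveals the spacing of an interference fringe that is finer by
a factor $\sqrt N$. This spacing changes at random from run to run, so repeated
runs act as a vernier.

Section~\ref{s2} recalls the model and its symmetries. Section~\ref{s3} describes
the dynamics and the counting statistics. The protocol and its performance are
given in Section~\ref{s4}, and Section~\ref{s5} concludes. The proofs are in the
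appendices.

\section{Model and symmetries}\label{s2}

Three outer wells are coupled to an apex well, labelled 4. With $\hbar=1$ and
$N_k=a_k^\dagger a_k$, the Hamiltonian of~\cite{Ymai} is $H=H_0-\zeta\cJ$, where
\begin{align}
H_0&=U(N_1+N_2+N_3-N_4)^2-\sqrt3\,J\,(b^\dagger a_4+a_4^\dagger b),
\qquad b=\frac{a_1+a_2+a_3}{\sqrt3},\nonumber\\
\cJ&=\frac{i}{\sqrt3}\,(a_2^\dagger a_1+a_3^\dagger a_2+a_1^\dagger a_3)+\text{h.c.}
\label{H}
\end{align}
The parameter $\zeta$ is proportional to the angular velocity, and its
dimensionless form is $\alpha=\zeta/J$. We fix $U,J>0$ and take the total atom
number $N$ to be even and large.

At fixed $N$, the two outer modes orthogonal to $b$ do not appear in $H_0$. This is
the origin of superintegrability. The current $\cJ$ acts only on these modes, so
$[H_0,\cJ]=0$ and $\|\cJ\|=N$. We keep the interrogation time of~\cite{Ymai} and
write
\[
\xi=\frac{3J^2}{4U(N-1)},\qquad \tau=\frac{\pi}{\xi},\qquad \phi=\zeta\tau,\qquad
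\theta_k=\phi+\frac{2\pi(k-1)}3 .
\]
The operator $e^{i\phi\cJ}$ is a real rotation of the modes. It fixes $b$, and it
takes the mode vectors $(\cos\theta_k)$ and $(\sin\theta_k)$ at angle $0$ to those
at angle $\phi$. The signal thus has period $2\pi$, and the shift
$\phi\to\phi+2\pi/3$ permutes the outer wells.

A Fock input $|n_1,n_2,n_3,0\rangle$ has $\langle\cJ\rangle=0$. Its quantum Fisher
information for $\phi$ is $4\langle\cJ^2\rangle=\frac43\sum_{j\ne k}n_j(n_k+1)$,
which equals $8N/3$ for the input of~\cite{Ymai}. We choose instead
\begin{equation}
|\Psi(0)\rangle=|0,N/2,N/2,0\rangle,\qquad F=\tfrac23N(N+4).
\label{F}
\end{equation}
Loading three wells equally would raise $F$ by an asymptotic factor $4/3$, but such
a state cannot distinguish $\phi$ from $\phi+2\pi/3$.

\section{Dynamics and counting statistics}\label{s3}

Let $\psi_\phi=e^{i\tau UN^2}e^{-i\tau H}|\Psi(0)\rangle$ be the exact output
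state. In Appendix~\ref{A} we show that, uniformly in $\phi$,
\begin{equation}
\big\|\psi_\phi-e^{i\phi\cJ}(-1)^{b^\dagger b}|\Psi(0)\rangle\big\|=O(N^{-1/2}).
\label{eff}
\end{equation}
This puts the effective Hamiltonian of~\cite{Ymai} on a rigorous footing at the
time $\tau$.

A twin-Fock state is an average of coherent states over their relative
phase~\cite{Castin}. Applying the linear map in (\ref{eff}) to this average gives
\begin{equation}
e^{i\phi\cJ}(-1)^{b^\dagger b}|\Psi(0)\rangle
=\frac{\lambda}{\pi}\int_{-\pi/2}^{\pi/2}|\chi,\phi\rangle\,d\chi,\qquad
|\chi,\phi\rangle=\frac{\big(\sum_{k=1}^3z_ka_k^\dagger\big)^N|0\rangle}{\sqrt{N!}},
\label{coh}
\end{equation}
where $\lambda^2=2^N/\binom{N}{N/2}$ and
\[
z_k=A_k\cos\chi+iB_k\sin\chi,\qquad
A_k=\tfrac{\sqrt2}{3}(1+\cos\theta_k),\qquad B_k=\sqrt{\tfrac23}\,\sin\theta_k .
\]
The real vectors $A$ and $B$ are orthonormal. Up to a sign, they are the images of
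the modes $(a_2\pm a_3)/\sqrt2$.

The fractional populations of $|\chi,\phi\rangle$ are $q_k=|z_k|^2$. With
$t_k=\tan(\theta_k/2)$ we have $A_k^2t_k=\frac29\sin\theta_k(1+\cos\theta_k)$ and
$B_k^2t_k=\frac23\sin\theta_k(1-\cos\theta_k)$. Both sum to zero over $k$, so
\begin{equation}
\sum_kq_kt_k=0\quad\text{for every }\chi,\qquad
\sum_kq_k\cos\theta_k=\tfrac23(1+\cos3\phi)\cos^2\chi-\tfrac12\cos3\phi .
\label{ident}
\end{equation}
For $|\phi|<\pi/3$ each $t_k$ increases with $\phi$. Given counts
$m=(m_1,m_2,m_3)$, we put $q=m/N$ in (\ref{ident}). The first equation then defines
a coarse estimate $\phi_m$, and the second defines $\chi_m\in(0,\pi/2)$, for all
but a vanishing fraction of runs.

The values $\chi$ and $-\chi$ give the same populations, so two terms of
(\ref{coh}) interfere. Appendix~\ref{B} shows that the exact distribution of the
counts satisfies, with vanishing error in total variation,
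\begin{equation}
p_\phi(m)\simeq 2\,g_\phi(m)\cos^2\Theta_\phi(m).
\label{fringe}
\end{equation}
The envelope $g_\phi$ is a Gaussian of width $N^{-1/2}$ in $\phi_m-\phi$. The phase
$\Theta_\phi$ advances with $\phi$ at the rate $Ns(\chi_m)$ to leading order, where
\[
s(\chi)=\frac{\sin2\chi}{\sqrt3}.
\]
Under the envelope this phase is uniformly distributed. The phases belonging to two
signals become independent once the signals differ by much more than $1/N$
(Appendix~\ref{C}). Two averages over a uniform angle then govern the performance:
\begin{equation}
\cI=\E\big[2\cos^2\Theta\,\ln(2\cos^2\Theta)\big]=1-\ln2,\qquad
\big(\E\sqrt{2\cos^2\Theta}\,\big)^2=\frac{8}{\pi^2}.
\label{consts}
\end{equation}
The first follows from
$\ln(2\cos^2\Theta)=-\ln2+2\sum_{l\ge1}(-1)^{l+1}\cos(2l\Theta)/l$.

\section{Design of a rotation sensing protocol}\label{s4}

A run consists of loading the state (\ref{F}), waiting for the time $\tau$, and
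counting the atoms in wells 1, 2 and 3. We make $R$ identical runs. The estimate
$\hat\phi$ maximises the exact likelihood $\prod_ip_\phi(m^{(i)})$ over a range
$\Phi$. This range may be any fixed finite union of closed intervals in
$(-\pi,\pi)$ that avoids $\pm\pi/3$. The true value lies in a compact subset
$\Phi_0$ of its interior. In terms of $\zeta$, the available range is
$|\zeta|<\xi$ with $\zeta\neq\pm\xi/3$, compared with $0\le\zeta\le\xi/3$
in~\cite{Ymai}.

\begin{result}\label{r1}
Let $R\ge\mu\ln N$ with $\mu>3/[2\ln(\pi^2/8)]\approx7.14$. Then
$RF\,\E(\hat\phi-\phi)^2\to1$ as $N\to\infty$, uniformly on $\Phi_0$. The
root-mean-square error in $\alpha$ is therefore
\begin{equation}
\Delta\alpha=\frac{3\sqrt3\,J}{4\pi U(N-1)\sqrt{2RN(N+4)}}\,\big(1+o(1)\big).
\label{main}
\end{equation}
\end{result}

Equation (\ref{main}) is the quantum Cram\'er--Rao bound of the input. For the same
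$N$, $\tau$ and $R$, it is smaller than the Cram\'er--Rao bound of~\cite{Ymai} by
the factor $2/\sqrt{N+4}$. A NOON state of opposite currents has about six times
more Fisher information. However, its signal has period $\pi/N$ in $\phi$, and no
number of identical runs removes that ambiguity.

The envelope in (\ref{fringe}) leaves about $\sqrt N$ candidate fringes, and each
run supplies $\cI$ nats towards choosing among them. This suggests that the number
of runs needed is $\mu_c\ln N$, with
\[
\mu_c=\frac{1}{2(1-\ln2)}\approx1.63 .
\]
The estimate is exact, and the transition is abrupt.

\begin{result}\label{r2}
(i) If $R\ge\mu\ln N$ with $\mu>\mu_c$, then $\sqrt{RF}\,(\hat\phi-\phi)$ converges
in distribution to a standard Gaussian, uniformly on $\Phi_0$.

(ii) If $R\le\mu\ln N$ with $\mu<\mu_c$, let $\phi$ be drawn uniformly from any
fixed interval in $\Phi$. For every $a>1/2$ and every estimator $\tilde\phi$ based
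on the counts, the probability that $|\tilde\phi-\phi|\le N^{-a}$ tends to zero.
\end{result}

On $|\phi|<\pi/3$, one run already gives an error $N^{-1/2}$ through $\phi_m$.
Further runs leave this exponent unchanged until the threshold is crossed. The
typical error in $\alpha$ then drops from $N^{-3/2}$ to $N^{-2}$, up to logarithms.
Threshold effects are familiar in classical estimation~\cite{ZZ}, and transitions
of this kind are called all-or-nothing in statistics~\cite{Reeves}.

Result~\ref{r1} uses a number of atoms of order $N\ln N$. The logarithm can be
removed by a geometric sequence of probe sizes, in the spirit of~\cite{Higgins}.
Here no reference phases are needed, and each size is repeated the same number of
times.

\begin{result}\label{r3}
There are constants $L$ and $C$ with the following property for large $N$. For each
integer $0\le j\le\frac12\log_2N$, make $L$ runs with
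$N^{(j)}=2\lfloor2^{-j}N/(4L)\rfloor$ atoms, each at its own interrogation time.
These runs use at most $N$ atoms and a total interrogation time of at most
$\tau$. Maximum likelihood on $[-\xi,\xi]$ then has root-mean-square error
\[
\Delta\zeta\le\frac{C}{N\tau},\qquad\text{that is}\quad\Delta\alpha=O(N^{-2}),
\]
for every $|\zeta|\le\xi$.
\end{result}

The resources in Result~\ref{r3} are those of a single run of~\cite{Ymai}, and the
range has no exceptional points. The exponent is optimal. Since $\|\cJ\|=N$, the
final states of any protocol at $\zeta$ and $\zeta'$ differ in norm by at most
$N\tau|\zeta-\zeta'|$, which forces a worst-case error of order $1/(N\tau)$;
see~\cite{Gorecki} for the sharp constant. Results~\ref{r1} and~\ref{r2}(i) are
proved in Appendices~\ref{D} and~\ref{E}, Result~\ref{r2}(ii) in
Appendix~\ref{Fapp}, and Result~\ref{r3} in Appendix~\ref{G}.

\section{Conclusion}\label{s5}

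We have shown that the superintegrable four-well sensor reaches Heisenberg scaling
for an unknown rotation, with a Fock input, a static Hamiltonian and atom counting.
The three output wells give a coarse estimate and a fine fringe in the same run.
This makes the Cram\'er--Rao bound attainable after a logarithmic number of runs,
with a sharp threshold.

The results are asymptotic in $N$. They assume exactly equal loading, single-atom
resolution and no loss, and the time between runs is not counted. We have not shown
that the constant $7.14$ for the mean square error is the smallest possible, and we
have not optimised the constants in Result~\ref{r3}.

\appendix

\section{Effective dynamics}\label{A}

Fix the state of the two decoupled modes, and let $M\le N$ atoms occupy $b$ and
$a_4$. In the basis $|k\rangle$ with $N_4=k$, the operator $H_0-UN^2$ is
tridiagonal. Its diagonal entries are $-\Delta_k$, and its entries between $k$ and
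$k+1$ are $-J_k$, where
\[
\Delta_k=4Uk(N-k),\qquad J_k=J\sqrt{3(k+1)(M-k)} .
\]
Define $v=\sum_{k=0}^4v_k|k\rangle$ by $v_0=1$ and $v_{k+1}=-J_kv_k/\Delta_{k+1}$,
with $v_k=0$ for $k>M$. Then $v_k=O(N^{-k/2})$. For $k\le3$, component $k$ of
$(H_0-UN^2-\xi M)v$ equals
\[
v_k\Big(\frac{J_k^2}{\Delta_{k+1}}-\xi M\Big)
=v_k\,\frac{3J^2}{4U}\Big(\frac{M-k}{N-k-1}-\frac{M}{N-1}\Big).
\]
This vanishes for $k=0$ and is $O(N^{-3/2})$ otherwise. Components 4 and 5 are
$-\xi Mv_4$ and $-J_4v_4$, which are also $O(N^{-3/2})$. Since $\tau=O(N)$ and
$\xi\tau=\pi$,
\[
\big\|e^{-i\tau(H_0-UN^2)}|0\rangle-(-1)^M|0\rangle\big\|
\le2\big\|v-|0\rangle\big\|+\tau\big\|(H_0-UN^2-\xi M)v\big\|=O(N^{-1/2}),
\]
uniformly in $M$. The sectors are orthogonal and invariant, and $[H_0,\cJ]=0$.
This proves (\ref{eff}).

\section{Asymptotic form of the amplitudes}\label{B}

Saddle-point formulae for bosonic amplitudes were developed in~\cite{Shch}. We need
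a version with an error bound in norm. From now on $c,C>0$ denote constants
independent of $N$. By the permutation symmetry it suffices to take
$|\phi|\le\phi_1<\pi/3$. Fix $\phi_2\in(\phi_1,\pi/3)$. For $|\phi|\le\phi_2$ we
have $A_k\ge c$ and $\partial_\phi t_k\ge1/2$. By (\ref{ident}), the pair
$(\cos^2\chi,\phi)$ is then a smooth function of $q$, and
\begin{equation}
|\cos^2\chi-\cos^2\chi'|+|\phi-\phi'|\le C\,|q(\chi,\phi)-q(\chi',\phi')| .
\label{lip}
\end{equation}

The state (\ref{coh}) equals $\sqrt2\,\re\psi^+$ in the Fock basis, where
\[
\psi^+=\frac{\sqrt2\,\lambda}{\pi}\int_0^{\pi/2}|\chi,\phi\rangle\,d\chi .
\]
We have $\langle\chi,\phi|\chi',\phi\rangle=\cos^N(\chi-\chi')$, and
$\lambda^2\cos^N\chi/\pi$ is an approximate identity of unit integral on
$[-\pi/2,\pi/2]$. Hence $\|\psi^+\|\le1$ and $\|\psi^+\|\to1$. Moreover, the part
of the integral over a set of length $l$ has squared norm at most $2l/\pi$.

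Let $\eta=N^{-\kappa}$ with $0<\kappa\le1/20$. Let $G$ be the set of counts with
$\sum m_k=N$, $\eta\le\chi_m\le\pi/2-\eta$ and $|\phi_m|\le\phi_2$. Let
$G_\phi\subset G$ be the subset with $|\phi_m-\phi|\le N^{-1/2}\ln N$. It has
$O(N^{3/2}\ln N)$ elements. The part of $\psi^+$ coming from $\chi$ within $2\eta$
of the endpoints has norm $O(\eta^{1/2})$. Every other coherent state has
multinomial counts, which by Hoeffding's inequality and (\ref{ident}) lie in
$G_\phi$ except with probability $Ce^{-c\ln^2N}$. So $\psi^+$ has norm
$O(\eta^{1/2})$ outside $G_\phi$.

Now take $m\in G_\phi$ and put $x=m/N$, so that $x_k\ge c\eta^2$. Stirling's
formula gives
\[
\langle m|\chi,\phi\rangle=\frac{1+O(N^{-1}\eta^{-2})}{\sqrt{2\pi N}\,(x_1x_2x_3)^{1/4}}\,
e^{N\ell(\chi,\phi)},\qquad \ell=\sum_kx_k\ln\frac{z_k}{\sqrt{x_k}} .
\]
The quantity $-2\re\ell$ is the relative entropy of $x$ with respect to $q$.
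Pinsker's inequality and (\ref{lip}) give
\begin{equation}
\re\ell\le-c\,\big[\eta^2(\chi-\chi_m)^2+(\phi-\phi_m)^2\big].
\label{pinsker}
\end{equation}
At the point $(\chi_m,\phi_m)$ we have $x_k=|z_k|^2$, and therefore
\begin{equation}
\ell=i\sum_kx_k\arg z_k\equiv iS(x),\qquad
\partial_\chi\ell=\sum_k\bar z_k\partial_\chi z_k=0,\qquad
\partial_\phi\ell=\sum_k\bar z_k\partial_\phi z_k=is(\chi_m).
\label{first}
\end{equation}
The last equality uses $A\cdot\partial_\phi B=-B\cdot\partial_\phi A=1/\sqrt3$.

Write the Hessian of $\ell$ at this point as $-\mathsf H$, and put
$\Gamma=\mathsf H_{\phi\phi}-\mathsf H_{\chi\phi}^2/\mathsf H_{\chi\chi}$. The
quadratic Taylor polynomial of $\ell$ also obeys (\ref{pinsker}). Thus
$\re\mathsf H_{\chi\chi}\ge c\eta^2$. Integrating its exponential over $\chi$ shows
that $\re\Gamma\ge c$. Near the point, $|z_k|\ge c\eta$, so second and third
derivatives of $\ell$ are $O(\eta^{-2})$ and $O(\eta^{-3})$. In particular
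$|\Gamma|\le C\eta^{-6}$.

By (\ref{pinsker}), only $|\chi-\chi_m|\le\eta^{-1}N^{-1/2}\ln N$ contributes to
the integral, up to $Ce^{-c\ln^2N}$. There the cubic remainder of $N\ell$ is
$O(N^{-1/2}\eta^{-6}\ln^3N)$. Gaussian integration, with
$\lambda=(\pi N/2)^{1/4}(1+O(1/N))$, gives
$\psi^+(m)=\Psi_\phi(m)+O(N^{-5/4}\eta^{-17/2}\ln^3N)$, where
\begin{equation}
\Psi_\phi(m)=N^{-3/4}f_0(x)\exp\Big[iNS(x)+iNs(\chi_m)(\phi-\phi_m)
-\tfrac N2\Gamma(x)(\phi-\phi_m)^2\Big].
\label{Psi}
\end{equation}
Here $f_0$ is a constant times $(x_1x_2x_3)^{-1/4}\mathsf H_{\chi\chi}^{-1/2}$. The
functions $f_0$, $S$ and $\Gamma$ are smooth and independent of $N$, and $f_0\ne0$.

We define $\Psi_\phi$ by (\ref{Psi}) on all of $G$, and as zero elsewhere. It is
negligible on $G\setminus G_\phi$. The errors on $G_\phi$ have total norm
$O(N^{-1/2}\eta^{-17/2}\ln^4N)=O(\eta^{1/2})$. Set $g_\phi=|\Psi_\phi|^2$ and
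$\Theta_\phi=\arg\Psi_\phi$. Together with (\ref{eff}) we obtain
\begin{equation}
\|\psi^+-\Psi_\phi\|=O(N^{-\kappa/2}),\qquad
\sum_m\big|p_\phi-2g_\phi\cos^2\Theta_\phi\big|=O(N^{-\kappa/2}).
\label{TV}
\end{equation}

\section{Statistics of the fringes}\label{C}

Let $\phi,\phi'\in\Phi$ depend on $N$, and put $\delta=\phi'-\phi$. Unprimed and
primed quantities refer to $\phi$ and $\phi'$. To prove uniform statements it is
enough to treat sequences along which $\phi$ and $\phi'$ converge,
$N\delta\to u$ and $\sqrt N\delta\to v$, where $u$ and $v$ may be infinite.

Suppose first that $v$ is finite, and put $y=\sqrt N(\phi_m-\phi)$. We claim that,
under the weights $g$, the variables $(\chi_m,y,\Theta,\Theta')$ have the following
limit law.
\begin{itemize}
\item The pair $(\chi,y)$ has a probability density $w(\chi)e^{-\gamma(\chi)y^2}$,
with $\gamma>0$.
\item $\Theta$ is uniform modulo $2\pi$ and independent of $(\chi,y)$.
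\item If $u$ is finite, $\Theta'=\Theta+us(\chi)$. If $u$ is infinite, $\Theta'$ is
uniform and independent of $(\chi,y,\Theta)$.
\end{itemize}

To prove this, take a smooth $f$ with compact support in
$(0,\pi/2)\times\mathbb R$, and integers $l,l'$. Consider
\[
\Sigma(f)=\sum_mg\,f(\chi_m,y)\,e^{i(l\Theta+l'\Theta')} .
\]
There are $O(N^{3/2})$ terms, and $N^{3/2}gf$ changes by $O(N^{-1/2})$ between
neighbouring counts. For $l=l'=0$ this is a Riemann sum, and (\ref{Psi}) gives the
stated density with $\gamma=\re\Gamma$. No mass escapes to large $y$, by Gaussian
decay. None escapes to the endpoints in $\chi$, by the splitting of $\psi^+$ in
Appendix~\ref{B} with a small fixed $\eta$. The total mass is 1 because
$\|\psi^+\|\to1$.

Next let $l+l'\ne0$. By (\ref{first}), the gradient of $S$ along the simplex is
$(\arg z_k)_k+s\nabla\phi_m$. So the step $m\to m+(0,1,-1)$ changes both $\Theta$
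and $\Theta'$ by $\omega(\chi_m)+o(1)$, where
\[
\omega=\arg z_2-\arg z_3=\arctan(\sqrt3\,t_2\tan\chi)-\arctan(\sqrt3\,t_3\tan\chi).
\]
Since $t_2>0>t_3$, the function $\omega$ is strictly increasing. Shifting the
summation variable gives $\Sigma\big(f(1-e^{i(l+l')\omega})\big)\to0$. The second
factor has finitely many zeros in $\chi$, so $\Sigma(f)\to0$ whenever the support
of $f$ avoids them. The general case follows by approximation, because the limit
law of $\chi$ has a density.

Finally let $l'=-l\ne0$. From (\ref{Psi}),
\[
\Theta'-\Theta=N\delta\,s(\chi_m)-\tfrac12\im\Gamma\,\big[(y-\sqrt N\delta)^2-y^2\big].
\]
If $u$ is finite, the second term tends to zero. If $u$ is infinite, the whole
expression still changes by only $O(N^{-1/2})$ per step. Then $\Sigma(f)$ differs
by $o(1)$ from the corresponding integral over $(\chi,y)$. That integral tends to
zero by the Riemann--Lebesgue lemma, since $s$ is piecewise strictly monotone. This
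proves the claim.

Write $X=2\cos^2\Theta$ and $X'=2\cos^2\Theta'$. The ratio $g'/g$ converges in law
to $W=e^{-\gamma[(y-v)^2-y^2]}$, which has mean 1. By (\ref{TV}), the pair
$(p/g,p'/g)$ converges in law to $(X,WX')$. Both ratios are nonnegative and their
means converge to those of the limits, so they are uniformly integrable. Hence,
for continuous $\mathcal F$ of at most linear growth,
\begin{equation}
\sum_{m\in G}g\,\mathcal F(p/g,\,p'/g)\to\E\,\mathcal F(X,WX').
\label{limit}
\end{equation}

We apply this to the overlap $\rho=\sum_m\sqrt{pp'}$. There are three cases.
\begin{itemize}
\item[(a)] If $u$ is finite and nonzero, then $\rho\to\E\sqrt{XX'}<1$, because
$us(\chi)\notin\pi\mathbb Z$ almost surely.
\item[(b)] If $u$ is infinite and $v$ is finite, then
$\rho\to(8/\pi^2)\,\E\sqrt W\le8/\pi^2$, by (\ref{consts}).
\item[(c)] If $v$ is infinite, then $\rho\to0$.
\end{itemize}
To see (c), note that $\pm\pi/3$ divide $(-\pi,\pi)$ into three arcs. If $\phi$
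and $\phi'$ lie in the same arc, (c) follows from $\phi_m-\phi=O(N^{-1/2})$ in
probability. Otherwise, the limit laws of $m/N$ have no atoms and are carried by
the lines $\sum x_kt_k=0$ and $\sum x_kt_k'=0$ of the simplex. It suffices to show
that these lines differ. The triple-angle formula gives
$t_1t_2+t_2t_3+t_3t_1=-3$, so equal lines would require $t'=\pm t$. The plus sign
forces $\phi'=\phi$. The minus sign forces $\theta_k'\equiv-\theta_k$ modulo $2\pi$
for all three $k$, which is impossible.

\section{Fisher information of the counts}\label{D}

Put $\psi=\psi_\phi$, and define the unit vector $\dot\psi=2i\cJ\psi/\sqrt F$. With
$h=\sqrt F\,\delta/2$, the bound $\|\cJ\|=N$ gives
\begin{equation}
\|\psi_{\phi+\delta}-\psi-h\dot\psi\|\le N^2\delta^2/2\le3h^2 .
\label{taylor}
\end{equation}
Let $\sigma(m)=\re[\dot\psi(m)/\psi(m)]$, with $\sigma=0$ where $\psi(m)=0$. Its
mean under $p$ is $\re\langle\psi|\dot\psi\rangle=0$.

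We first control the neighbourhood of the zeros of $\psi$. For any $T\to\infty$,
let $\mathcal B=\{m:|\dot\psi(m)|>T|\psi(m)|\}$. Then $p(\mathcal B)\le T^{-2}\to0$.
Since $p/g$ converges in law to the almost surely positive $X$, we get
$g(\mathcal B)\to0$. Uniform integrability then gives $p'(\mathcal B)\to0$ for each
fixed $h>0$. Restricting (\ref{taylor}) to $\mathcal B$ yields
$\limsup\|\dot\psi1_{\mathcal B}\|\le3h$. As $h$ is arbitrary,
\begin{equation}
\|\dot\psi1_{\mathcal B}\|\to0 .
\label{zeros}
\end{equation}
In particular $\sigma^2$ is uniformly integrable under $p$.

The state (\ref{coh}) and the matrix $i\cJ$ are real. By (\ref{eff}), both
$\im\psi$ and $\im\dot\psi$ have norm $O(N^{-1/2})$. Outside $\mathcal B$,
\[
|\psi|\,|\im(\dot\psi/\psi)|\le|\im\dot\psi|+T|\im\psi| .
\]
Taking $T=N^{1/4}$ and using (\ref{zeros}) shows that $\E\sigma^2\to1$. The Fisher
information of the counts, $F\,\E\sigma^2$, is therefore asymptotic to $F$.

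Now let $h\to0$ and take $T=|h|^{-1/2}$. The quantity
$\big||\psi+h\dot\psi|-|\psi|-h\sigma|\psi|\big|$ is at most $h^2T|\dot\psi|$
outside $\mathcal B$, and at most $2|h\dot\psi|$ on $\mathcal B$. By
(\ref{taylor}) and (\ref{zeros}),
\begin{equation}
\big\|\sqrt{p'}-\sqrt p-h\sigma\sqrt p\,\big\|=o(h),\qquad
1-\rho=\tfrac12h^2(1+o(1)).
\label{dqm}
\end{equation}
This covers the case $N\delta\to0$. Combining it with (a)--(c) of
Appendix~\ref{C}, we have for all large $N$ and all $\phi,\phi'\in\Phi$
\begin{equation}
\rho\le\exp\big[-c\min(1,N^2\delta^2)\big].
\label{hell}
\end{equation}

\section{Maximum likelihood estimation}\label{E}

We follow the likelihood-ratio method of~\cite{IH}. In this appendix
$u=\sqrt{RF}\,\delta$, $\hat u=\sqrt{RF}(\hat\phi-\phi)$ and
$Z(u)=\prod_i(p'/p)(m^{(i)})$. Then $Z(\hat u)\ge1$, $\E Z\le1$ and
$\E Z^{1/2}=\rho^R$. The derivative of the $R$-fold product state with respect to
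$u$ has squared norm $1/4$, so $\E|\partial_uZ^{1/2}|^2\le1/4$.

On an interval $V$, bound $\sup Z^{3/4}$ by its value at any $u_0\in V$ plus
$\int_V|\partial_uZ^{3/4}|\,du$. Since
$\partial_uZ^{3/4}=\frac32Z^{1/4}\partial_uZ^{1/2}$, the Markov and Cauchy--Schwarz
inequalities give
\begin{equation}
P(\hat u\in V)\le\big(\E Z^{1/2}(u_0)\big)^{1/2}
+C\int_V\big(\E Z^{1/2}(u)\big)^{1/2}du .
\label{tail}
\end{equation}
We split $\Phi$ into three regions, using large constants $D$ and $K$.

\emph{Outer region, $|\delta|\ge D/\sqrt N$.} By (c), we can fix $D$ so that
$\rho\le e^{-8}$ here. By (\ref{tail}), this region contributes at most
$CR^{3/2}N^3e^{-4R}$ to $\E\hat u^2$. This tends to zero because $R\ge\ln N$.

\emph{Inner region, $|\delta|\le K/N$.} For any fixed $K$, (\ref{hell}) gives
$\rho^R\le e^{-c_Ku^2}$. By (\ref{tail}), the part of the law of $\hat u$ in this
region has Gaussian tails, uniformly in $N$.

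\emph{Middle region, mean square error.} Let $\rho_*>8/\pi^2$. By (b), we can fix
$K$ so that $\rho\le\rho_*$ for $K/N\le|\delta|\le D/\sqrt N$. Differentiating one
factor at a time, and using $\|\partial_{\phi'}\sqrt{p'}\|\le N$, gives
$\E|\partial_{\phi'}Z^{1/2}|\le RN\rho_*^{R-1}$. Hence
$\E\sup Z^{1/2}\le CR\sqrt N\rho_*^R$ over this region, and this bounds the
probability that $\hat\phi$ falls in it. There $u^2\le CRN$, so the contribution to
$\E\hat u^2$ is at most $CR^2N^{3/2}\rho_*^R$. Under the hypothesis of
Result~\ref{r1}, this tends to zero when $\rho_*$ is close enough to $8/\pi^2$.

\emph{Middle region, probability.} For $\mu>\mu_c$ we use a threshold argument from
channel coding~\cite{Shannon}. Choose $\beta>0$ with $\mu(\cI-2\beta)>1/2$, and let
$Q=(1-\epsilon)g+\epsilon p$. Under $p$, the variable $Y=\ln(p/Q)$ satisfies
$Y\le-\ln\epsilon$ and $P(Y<-t)\le2e^{-t}$, so its variance is bounded. By
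(\ref{limit}), its mean tends to
\[
\E\Big[X\ln\frac{X}{1-\epsilon+\epsilon X}\Big],
\]
which exceeds $\cI-\beta$ for a small fixed $\epsilon$. By Chebyshev's inequality,
$\prod_i(p/Q)(m^{(i)})\ge e^{R(\cI-\beta)}$ with probability tending to 1.

When $N|\delta|\to\infty$ in the middle region, (\ref{limit}) and Jensen's
inequality give
\[
\sum_m\frac{pp'}{Q}\to\E\Big[\frac{X}{1-\epsilon+\epsilon X}\Big]\le1 .
\]
So we can fix $K$ such that this sum is at most $e^\beta$ throughout the region.
Also $\sum_m(p/Q)|\partial_{\phi'}p'|\le2N/\epsilon$. As before, these give
\[
\E\sup_{\phi'}\prod_i(p'/Q)(m^{(i)})\le CR\sqrt N\,e^{\beta R}.
\]
If $\hat\phi$ lies in the middle region, the supremum is at least
$\prod_i(p/Q)(m^{(i)})$. The probability of this is therefore at most
$o(1)+CR\sqrt N\,e^{-R(\cI-2\beta)}$, which tends to zero.

\emph{Limit law.} Under either hypothesis, $\hat u$ is now tight. Fix $u$, so that
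$h=u/(2\sqrt R)$, and put $w_i=\sqrt{p'/p}\,(m^{(i)})-1$. Let
$\Xi=R^{-1/2}\sum_i\sigma(m^{(i)})$. It tends in law to a standard Gaussian, by the
Lindeberg theorem. By (\ref{dqm}) and the uniform integrability of $\sigma^2$, we
have in probability
\[
\sum_iw_i-\frac{u\Xi}2\to-\frac{u^2}8,\qquad
\sum_iw_i^2\to\frac{u^2}4,\qquad\max_i|w_i|\to0 .
\]
Thus $\ln Z(u)=2\sum_i\ln(1+w_i)=u\Xi-u^2/2+o(1)$ in probability. The bound on
$\E|\partial_uZ^{1/2}|^2$ makes $Z^{1/2}$ tight among continuous functions on each
bounded interval. The limit process has its unique maximum at $u=\Xi$. By the
argmax theorem~\cite{vdV}, $\hat u$ converges in law to a standard Gaussian, which
is Result~\ref{r2}(i). Under the hypothesis of Result~\ref{r1}, the three regional
bounds also make $\hat u^2$ uniformly integrable. Hence $\E\hat u^2\to1$.

\section{Below the threshold}\label{Fapp}

More runs can only help, and decreasing $a$ can only raise the success
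probability. So we may take $R=\lfloor\mu\ln N\rfloor$, and $a>1/2$ with
$\mu\cI<1-a$. Fix $a'\in(1/2,a)$. Divide the prior interval into windows of length
$N^{-a'}$, discarding a negligible remainder. It suffices to prove the claim for
$\phi$ uniform on one window $V$ that is known to the estimator, uniformly in $V$.

Let $g$ be the envelope at the centre of $V$, and choose $\kappa\le(a'-1/2)/7$ in
Appendix~\ref{B}. For $\phi\in V$, (\ref{Psi}) gives
$|\ln(g_\phi/g)|\le C\eta^{-6}N^{1/2-a'}\ln N$ wherever
$|\phi_m-\phi|\le N^{-1/2}\ln N$. Elsewhere both envelopes are negligible. Put
$X_\phi=2\cos^2\Theta_\phi$. By (\ref{TV}),
\[
\sum_m|p_\phi-gX_\phi|=O(N^{-c}),\qquad \sum_mg\le1+O(N^{-c}).
\]
Since $R=O(\ln N)$, we may replace the law of the data by
$g^{\otimes R}\Lambda_\phi$, where $\Lambda_\phi=\prod_iX_\phi(m^{(i)})$, at a cost
$o(1)$ in total variation.

Fix $\beta>0$ with $\mu\beta<(a-a')/2$. By Appendix~\ref{C}, the mean of
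$\ln X_\phi$ under $gX_\phi$ tends to $\cI$, and its variance is bounded. So
$\Lambda_\phi\le e^{R(\cI+\beta)}$ with probability tending to 1. Let
$\Lambda^*_\phi$ equal $\Lambda_\phi$ when this inequality holds, and zero
otherwise. Define
\[
\Omega_\phi=\int_{\phi'\in V,\ |\phi'-\phi|\le2N^{-a}}\Lambda^*_{\phi'}\,d\phi' .
\]
By Appendix~\ref{C} there is a $K$ such that $\sum_mgX_\phi X_{\phi'}\le e^\beta$
whenever $|\phi'-\phi|\ge K/N$. We use this for distant $\phi'$, and the truncation
for nearby $\phi'$. When the true value is $\phi$, we obtain
\[
\E\,\Omega_\phi\le CN^{-1}e^{R(\cI+\beta)}+4N^{-a}e^{\beta R}\le CN^{-a+\mu\beta}.
\]
With $t=N^{-(a+a')/2}$, Markov's inequality shows that $\Omega_\phi\le t$ with
probability tending to 1. The success probability is therefore at most
\[
o(1)+N^{a'}\sum_{\rm data}g^{\otimes R}
\int_{\phi\in V,\ |\phi-\tilde\phi|\le N^{-a}}
\Lambda_\phi^*\,1[\Omega_\phi\le t]\,d\phi .
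\]
For fixed data, the integral is at most $t$. Indeed, if some $\phi$ in its domain
has $\Omega_\phi\le t$, then the whole domain lies within $2N^{-a}$ of that $\phi$.
The success probability is thus at most $o(1)+2N^{a'}t$, which tends to zero. This
proves Result~\ref{r2}(ii).

\section{Fixed total resources}\label{G}

Take $L\ge2$, and let $\tau^{(j)}$ be the interrogation time for $N^{(j)}$ atoms.
We have $L\sum_jN^{(j)}\le N$. Since the interrogation time is proportional to the
atom number minus one, also $L\sum_j\tau^{(j)}\le\tau$. For $|\zeta|\le\xi$, every
phase $\zeta\tau^{(j)}$ lies in $[-\pi/4,\pi/4]$, and all the $N^{(j)}$ tend to
infinity with $N$. So (\ref{hell}) applies to every run, with a constant $c$ that
does not depend on $L$.

Use the variable $u=N^{(0)}\tau^{(0)}(\zeta'-\zeta)$, which satisfies $|u|\le N$.
For large $N$, the ratio $N^{(j)}\tau^{(j)}/(N^{(0)}\tau^{(0)})$ lies within a
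factor 2 of $4^{-j}$. For $|u|\ge2$, each run with $4^j\le|u|/2$ then has
$\rho\le e^{-c}$. All these values of $j$ occur in the schedule. The likelihood
ratio $Z$ of all the runs therefore satisfies
\[
\E Z^{1/2}\le(|u|/2)^{-cL/\ln4},\qquad \E|\partial_uZ^{1/2}|^2\le CL .
\]
Fix $L$ so that $cL/\ln4\ge8$. Then (\ref{tail}) gives $P(|\hat u|\ge t)\le Ct^{-3}$
for $t\ge2$, so $\E\hat u^2\le C$. Since $N^{(0)}\tau^{(0)}\ge N\tau/(8L^2)$ for
large $N$, Result~\ref{r3} follows.

\end{document}
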